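\documentclass[12pt]{article}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={3.2cm,3.2cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[bf,compact,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{A telescoping proof of the Lemvig--Nielsen obstructions for Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A theorem of Lemvig and Nielsen states that the B-spline of order $n$
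  does not generate a Gabor frame when $ab=p/q$ and $b>3/2$ lies within
  $1/(nq)$ of an integer. We give a one-page proof from the definition of
  a frame. It uses the factorization of $x^n-y^n$, a telescoping sum and
  Bessel's inequality, and needs neither the Zak transform nor the
  Zibulski--Zeevi characterization. The same argument lengthens
  infinitely many of the excluded curves. For $n=1$ the original
  statement fails at some endpoints of the curves, and we determine
  exactly which.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a window $g\in L^2(\R)$, one would like to know all $a,b>0$ for
which the Gabor system
$\cG(g,a,b)=\{\e^{2\pi i bm\cdot}g(\cdot-aj)\}_{j,m\in\Z}$ is a frame,
that is, for which there are constants $A,B>0$ with
\begin{equation}
  \label{eq:frame}
  A\norm{f}^2\le\sum_{j,m\in\Z}
  \abs{\langle f,\e^{2\pi i bm\cdot}g(\cdot-aj)\rangle}^2
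  \le B\norm{f}^2
  \quad\text{for all } f\in L^2(\R).
\end{equation}
These pairs $(a,b)$ make up the \emph{frame set} $\cF(g)$; see
\cite{GrBook} for background.

This note concerns the B-spline $B_n$, the $n$-fold convolution power of
$\chi_{[-1/2,1/2]}$. Del Prete~\cite{DP} observed that $\cF(B_n)$ misses
the lines $b=2,3,\dots$, and Gr\"ochenig~\cite{GrMystery} conjectured
that, for $n\ge2$, it contains every other point with $ab<1$ and $a<n$.
Lemvig and Nielsen~\cite[Theorem~7]{LN} refuted the conjecture: on each
hyperbola $ab=p/q$, the obstruction at an integer $b\ge 2$ persists up to
distance $1/(nq)$ from that integer. Further obstructions, centered at
non-integer values of $b$, appear in \cite{LN,GrPU,GS,Le}.

The proof in \cite{LN} establishes a partial partition of unity by
induction on $n$, deduces that the Zak transform of $B_n$ vanishes on
certain segments, and then finds a zero row in the Zibulski--Zeevi
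matrix~\cite{ZZ}. Stangl and Frederick~\cite{SF} reproved the case $n=2$
from a closed formula for the Zak transform. Hasannasab and
Lemvig~\cite[Lemma~2.2 and Proposition~4.1]{HL} obtained the zero
segments for all $n\ge2$ from an aliasing identity, which they prove by
Poisson summation. Their identity, followed by the zero-row argument, is
the shortest earlier route that we know. All three arguments rest on the
Zibulski--Zeevi characterization of Gabor frames.

In Section~\ref{sec:counter} we instead insert explicit step functions
with values $0,\pm1$ into \eqref{eq:frame}. On a suitable grid, a
difference of two translates of $B_n$ equals a difference of two
translates of another function, with a longer step. This makes the frame
coefficients telescope. The proof quotes no result from Gabor analysis,
uses no Fourier or Zak transform, and needs no induction and no
distinction of signs or parities.

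One correction to the statement is necessary. For $n=1$ and $b$ at
distance exactly $1/q$ from the nearest integer, the system can be a
frame; $\cG(B_1,\frac17,\frac73)$ is an example.
Theorem~\ref{thm:main} covers all other cases of \cite[Theorem~7]{LN},
including the endpoints for every $n\ge2$. In Section~\ref{sec:range},
which the proof of Theorem~\ref{thm:main} does not use, we lengthen the
excluded curves and settle the endpoints for $n=1$. The Lemvig--Nielsen
statement is thereby proved in every case in which it is true.

\section{The counterexamples by telescoping}
\label{sec:counter}

\subsection{Preliminaries}

As in \cite{LN}, we write $R(b)=\lfloor b+\frac12\rfloor$ and
$F(b)=b-R(b)$. For $t>0$ put
\[
  \beta_t=\chi_{[0,t)} \qquad\text{and}\qquad \Delta_tg(x)=g(x)-g(x-t).
\]
Cutting the interval $[0,s+t)$ at $t$ or at $s$ gives
$\beta_t(x)+\beta_s(x-t)=\beta_s(x)+\beta_t(x-s)$, that is,
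\begin{equation}
  \label{eq:swap}
  \Delta_s\beta_t=\Delta_t\beta_s .
\end{equation}
Translating a window does not change its frame set, so we replace $B_n$
by the convolution power $N_n=\beta_1^{*n}$. A convolution of two bounded,
compactly supported functions is continuous; in particular, $N_n$ is
right-continuous for every $n\ge1$. A zeroth convolution power is
understood as the unit mass at $0$.

\subsection{A difference identity for B-splines}

By \eqref{eq:swap}, every difference $\Delta_sN_n$ can be rewritten as a
difference with step $1$. The next lemma allows any step $T$ close to
$1$, at the price of a short exceptional interval.

\begin{lem}
  \label{lem:diff}
  Let $n\in\N$ and $s,T,\ell>0$. Assume that $n\abs{1-T}\le\ell$, with
  strict inequality if $n=1$. Then there are $x_0\in\R$ and a bounded,
  compactly supported function $w$ such that
  \[
    \Delta_sN_n(x)=\Delta_Tw(x)
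    \qquad\text{whenever } x,\,x-s\notin(x_0-\ell,x_0).
  \]
\end{lem}

\begin{proof}
  Let $h=\beta_1-\beta_T$ and $x_0=n\max\{1,T\}$. Up to sign, $h$ is the
  indicator function of the right-open interval between $1$ and $T$.
  Hence $h^{*n}$ vanishes outside $(x_0-\ell,x_0)$; for $n\ge2$ it
  vanishes at the two endpoints by continuity. Factoring a difference of
  $n$th powers, we get
  \[
    N_n-h^{*n}=(\beta_1-h)*u=\beta_T*u,
    \qquad\text{where } u=\sum_{i=0}^{n-1}\beta_1^{*i}*h^{*(n-1-i)}.
  \]
  By \eqref{eq:swap}, the function $w=\beta_s*u$ therefore satisfies
  $\Delta_s(N_n-h^{*n})=\Delta_Tw$ at every point.
\end{proof}

\subsection{The hyperbolic obstructions}

We can now prove the theorem.

\begin{thm}[Lemvig and Nielsen]
  \label{thm:main}
  Let $n,p,q\in\N$, $a>0$ and $b>\frac32$. Suppose that
  \[
    ab=\frac pq \qquad\text{and}\qquad \abs{F(b)}\le\frac1{nq},
  \]
  with strict inequality if $n=1$. Then $\cG(B_n,a,b)$ is not a frame for
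  $L^2(\R)$.
\end{thm}

\begin{proof}
  Put $R=R(b)\ge2$, and apply Lemma~\ref{lem:diff} with $s=1/b$, $T=R/b$
  and $\ell=1/(qb)$; this is allowed since $\abs{1-T}=\abs{F(b)}/b$. The
  grid $\Gamma=x_0+\ell\Z$ misses $(x_0-\ell,x_0)$ and is invariant under
  translation by $a$, $s$ and $T$. Thus $\Delta_sN_n=\Delta_Tw$ on
  $\Gamma$. For $K\in\N$, the sum
  $D_K(x)=\sum_{k=0}^{K-1}\Delta_sN_n(x-kT)$ therefore telescopes there:
  \begin{equation}
    \label{eq:telescope}
    D_K(x)=w(x)-w(x-KT)\qquad\text{for } x\in\Gamma .
  \end{equation}

  Suppose that $\cG(N_n,a,b)$ has a lower frame bound $A>0$. For
  $0<\varepsilon<1/b$, let $I=[x_0,x_0+\varepsilon)$ and
  \[
    f=\sum_{k=0}^{K-1}\bigl(\chi_{I-kT}-\chi_{I-kT-s}\bigr).
  \]
  Since $R\ge2$, the $2K$ shifts $kT$ and $kT+s$ are distinct multiples of
  $1/b$. Hence $\norm{f}^2=2K\varepsilon$, and
  \[
    \langle f,\e^{2\pi i bm\cdot}N_n(\cdot-aj)\rangle
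    =\int_I D_K(x-aj)\,\e^{-2\pi i bmx}\,dx .
  \]
  The functions $\sqrt b\,\e^{2\pi i bmx}$, $m\in\Z$, are orthonormal on
  $[x_0,x_0+1/b)\supset I$, so \eqref{eq:frame} and Bessel's inequality
  give
  \[
    2KAb\le\sum_{j\in\Z}\frac1\varepsilon\int_I\abs{D_K(x-aj)}^2dx .
  \]
  As $D_K$ is compactly supported and right-continuous, we may let
  $\varepsilon\to0$ term by term. By \eqref{eq:telescope},
  \[
    2KAb\le\sum_{j\in\Z}\abs{D_K(x_0-aj)}^2
    \le4\sum_{x\in\Gamma}\abs{w(x)}^2 .
  \]
  The right-hand side is finite and independent of $K$, which is a
  contradiction for large $K$.
\end{proof}

\begin{rem}
  Several ideas above have earlier sources. Fitting an exceptional
  interval of length $n\abs{F(b)}/b$ between two grid points is the
  mechanism of \cite{LN}. The term $h^{*n}$ is a dilated B-spline, up to a
  shift and a factor, and splitting it off is a time-domain counterpart of
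  the aliasing identity in \cite{HL}. Testing on short intervals spaced by
  multiples of $1/b$ is the easy direction of the Ron--Shen
  criterion~\cite{RS}, and null sequences with entries $0,\pm1$ are used
  for $B_1$ in \cite{DS}. What we add is Lemma~\ref{lem:diff} and the
  resulting finite identity \eqref{eq:telescope}, which replace both the
  study of the Zak transform and the matrix criterion.
\end{rem}

\section{The range of the counterexamples}
\label{sec:range}

Throughout this section $a>0$, $b>\frac32$ and $ab=p/q$ with $p,q\in\N$
and $\gcd(p,q)=1$. We put
\[
  R=R(b),\qquad d=\gcd(p,R),\qquad \kappa=\min\{d,R-1\}.
\]

\subsection{Longer hyperbolic pieces}

Lemvig and Nielsen~\cite[Remark~3]{LN} raised the possibility that their
curves extend beyond $\abs{F(b)}\le1/(nq)$. For $n=2$ and $p=1<q$ they do
not~\cite{SF,HL}. A coarser grid in the proof above shows that they do
whenever $\kappa\ge2$. For $n=1$ the threshold $\kappa/q$ already occurs
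in the classification of Dai and Sun~\cite[Theorem~2.2]{DS}; for $n\ge2$
we are not aware of an earlier statement.

\begin{thm}
  \label{thm:longer}
  Let $n\in\N$. If $\abs{F(b)}\le\kappa/(nq)$, with strict inequality if
  $n=1$, then $\cG(B_n,a,b)$ is not a frame for $L^2(\R)$.
\end{thm}

\begin{proof}
  If $d<R$, let $r=d$. If $d=R$, then $\gcd(q,R)=1$, and we choose
  $r\in\{1,\dots,R-1\}$ with $rq\equiv-1\pmod R$. Apply
  Lemma~\ref{lem:diff} with $s=r/b$, $T=R/b$ and $\ell=\kappa/(qb)$, and
  set $\Gamma=x_0+\frac d{qb}\Z$. This grid is invariant under translation
  by $a$ and $T$.

  If $d<R$, then $\kappa=d$ and $\Gamma-s=\Gamma$. If $d=R$, then
  $\kappa=R-1$ and $\Gamma-s=\Gamma+\frac1{qb}$. In both cases $\Gamma$
  and $\Gamma-s$ miss $(x_0-\ell,x_0)$, so \eqref{eq:telescope} holds.
  Since $0<r<R$, the shifts $kT$ and $kT+s$ are again distinct multiples
  of $1/b$, and the rest of the proof of Theorem~\ref{thm:main} applies
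  unchanged.
\end{proof}

For instance, on the hyperbola $ab=\frac34$ the system $\cG(B_2,a,b)$ is
not a frame for $\abs{b-3}\le\frac14$, whereas Theorem~\ref{thm:main}
gives $\abs{b-3}\le\frac18$.

\subsection{The endpoints for the first B-spline}

It remains to consider $n=1$ and $\abs{F(b)}=1/q$. Here the zero row used
in \cite{LN} is located at a jump of the Zak transform, so it need not
affect the lower frame bound. The frame set of $B_1$ is completely
known~\cite{DS}, and the example $(a,b)=(\frac17,\frac73)$ lies in a frame
region found by Janssen~\cite{Ja}; see \cite[Theorem~2.2(V)]{DS}. We give
a direct proof of what is needed here. The only result we quote is the
density theorem: if $g\in L^2(\R)$ and $\cG(g,a,b)$ is a frame, then
$ab\le1$ \cite[Corollary~7.5.1]{GrBook}.

\begin{prop}
  \label{prop:endpoint}
  Suppose that $\abs{F(b)}=1/q$. Then $\cG(B_1,a,b)$ is a frame for
  $L^2(\R)$ if and only if $p<q$ and $\kappa=1$.
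\end{prop}

\begin{proof}
  Since $\abs{F(b)}\le\frac12$, we have $q\ge2$ and thus $p\ne q$. The
  density theorem excludes $p>q$, and Theorem~\ref{thm:longer} excludes
  $\kappa\ge2$.

  Now let $p<q$ and $\kappa=1$, so that $d=1$ or $R=2$. After a dilation
  by $L=qb=qR\pm1$, the system $\cG(N_1,a,b)$ becomes
  $\cG(\beta_L,p,1/q)$. For $f\in L^2(\R)$ and $x\in[0,q)$, put
  \[
    c_k=f(x+qk),\qquad
    S(i)=\sum_{k:\ i\le qk<i+L}c_k,\qquad
    y_j=S(pj-\lfloor x\rfloor).
  \]
  As a function of $x$, $y_j$ is the $q$-periodization of
  $f\,\beta_L(\cdot-pj)$. By Parseval's identity, the sum in
  \eqref{eq:frame} equals $q\int_0^q\norm{y}^2dx$, while
  $\norm{f}^2=\int_0^q\norm{c}^2dx$; norms of sequences are taken in
  $\ell^2(\Z)$. It suffices to show that $\norm{y}$ and $\norm{c}$ are
  comparable, uniformly in $x$. Each $y_j$ is a sum of at most $R+1$ of
  the $c_k$, and each $c_k$ occurs in at most $L$ of the $y_j$. Hence
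  $\norm{y}^2\le(R+1)L\norm{c}^2$.

  For the other bound, let $\sigma_k=c_k+\dots+c_{k+R-1}$. The $q$
  integers $i$ with $q(k-1)<i\le qk$ satisfy $S(i)=\sigma_k$, with one
  exception:
  \begin{align*}
    S(qk)&=\sigma_k+c_{k+R} &&\text{if } L=qR+1,\\
    S(qk-q+1)&=\sigma_k-c_{k+R-1} &&\text{if } L=qR-1.
  \end{align*}
  The other $q-1\ge p$ integers are consecutive, so one of them lies in
  $p\Z-\lfloor x\rfloor$. Therefore $\norm{\sigma}\le\norm{y}$. Since
  $\gcd(p,q)=1$, the exceptional integer lies in $p\Z-\lfloor x\rfloor$
  for all $k$ in some residue class modulo $p$. Consequently, the
  restriction of $c$ to some residue class modulo $p$ has norm at most
  $2\norm{y}$.

  We pass from one class to another by means of
  $c_{k+R}=c_k+\sigma_{k+1}-\sigma_k$ if $d=1$, and by means of
  $c_{k+1}=\sigma_k-c_k$ if $R=2$. Each step increases the norm by at most
  $2\norm{y}$, and all $p$ classes are reached within $p-1$ steps. It
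  follows that $\norm{c}^2\le4p^3\norm{y}^2$.
\end{proof}

\end{document}
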